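\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=2pt}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
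\DeclareMathOperator{\Id}{Id}

\title{Finite forcibility and spherical graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Join two points of the unit sphere $\Sph^n$ when their distance lies in a prescribed finite union of intervals. We prove that the resulting graphon is finitely forcible, with a polynomial stability bound. This covers the limit of the dense spherical random geometric graph for every dimension and every radius, and it answers a question of Lov\'asz and Szegedy about the hemisphere graphon on $\Sph^2$. The proof combines second-order estimates for spherical harmonics with polynomial approximation.
\end{abstract}

\section{Introduction}

The limit of a convergent sequence of dense graphs is described by a \emph{graphon}, a symmetric measurable function $W\colon X^2\to[0,1]$ on a standard probability space $(X,\mu)$; see \cite{LS06,Lovasz12}. We write $\cW$ for the larger class of bounded symmetric measurable real functions. The finite patterns in $W\in\cW$ are recorded by the \emph{homomorphism densities}
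\[
 t(F,W):=\int_{X^{V(F)}}\prod_{\{i,j\}\in E(F)}W(x_i,x_j)\prod_{i\in V(F)}d\mu(x_i)
\]
of finite simple graphs $F$. Two elements of $\cW$ with the same densities are \emph{weakly isomorphic}. If agreement with $W$ on some finite list of graphs already implies weak isomorphism to $W$, then $W$ is \emph{finitely forcible in $\cW$}. A graphon with this property is the unique solution of an extremal problem about finitely many subgraph densities.

Two standard random graph models have finitely forcible limits. For the Erd\H os--R\'enyi model this is the quasirandomness theorem of Chung, Graham, and Wilson~\cite{CGW89}. For stochastic block models, whose limits are step graphons, it is a theorem of Lov\'asz and S\'os~\cite{LS08}; see also \cite{GKP24}. Shu, Yu, and Zhang~\cite{SYZ26} recently proved that step functions are the only elements of $\cW$ whose density gradients span a finite-dimensional space. Finite forcibility of any other graphon therefore needs a different explanation.

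Many other finitely forcible graphons are known. Lov\'asz and Szegedy~\cite{LS11} found the first ones, including the indicators of the sets $\{p\ge0\}\subseteq[0,1]^2$ for monotone symmetric polynomials $p$. An arbitrary graphon can be embedded in a finitely forcible one by adding parts that encode it~\cite{CKM18,KLNS20}. Zhang~\cite{Zhang26} constructed real-analytic examples, in which the codegree is a rational function of the degrees. These later examples are designed to contain a structure or an identity that makes the forcing possible, and their methods do not decide whether a given geometric graphon is finitely forcible.

A third standard model is the random geometric graph on a sphere; see, for example, \cite{BDER16}. The open problems that close the paper of Lov\'asz and Szegedy include its basic case.

\begin{problem}[Lov\'asz--Szegedy \cite{LS11}]\label{pro:main}
Equip $\Sph^2$ with the uniform measure, and let $W(x,y)$ be $1$ if the angle between $x$ and $y$ is less than $90^\circ$ and $0$ otherwise. Is $W$ finitely forcible?
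\end{problem}

Szegedy~\cite{Szegedy11} showed that, for $n\ge2$, the graphons on $\Sph^n$ that depend only on distance form a closed class, which can consequently be described by density inequalities. This does not give a finite description of any of them.

We show that the answer to Problem~\ref{pro:main} is positive, and that neither the dimension nor the angle matters. Call $W$ a \emph{spherical graphon} if it is defined on $\Sph^n\subseteq\R^{n+1}$, $n\ge1$, with the uniform measure, and
\[
 W(x,y)=w(x\cdot y),
\]
where $w$ is the indicator of a finite union of nondegenerate closed intervals in $[-1,1]$. Up to null sets, these are the indicators of the sets $\{p(x\cdot y)\ge0\}$ for arbitrary real polynomials $p$. Let $\delta_\square$ denote the cut distance, and put
\[
 \Delta_k(U,W):=\max_{|V(F)|\le k}|t(F,U)-t(F,W)|.
\]

\begin{theorem}\label{thm:main}
Every spherical graphon $W$ on $\Sph^n$ is finitely forcible in $\cW$. Moreover, there are constants $k$ and $C$, depending only on $W$, such that every graphon $U$ satisfies
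\[
 \delta_\square(U,W)\le C\,\Delta_k(U,W)^{1/(8n+18)}.
\]
\end{theorem}

For finite graphs, the proof gives a geometric counterpart of the Chung--Graham--Wilson theorem: boundedly many subgraph counts certify that a graph is close to a geometric graph in edit distance.

\begin{corollary}\label{cor:graphs}
For every spherical graphon $W$ on $\Sph^n$ there are $k$ and $C$ with the following property. The vertices $v$ of any finite graph $\mathsf G$ can be assigned points $x_v\in\Sph^n$ so that the adjacency matrix of $\mathsf G$ differs from $(W(x_u,x_v))_{u,v}$ in at most
$C\,\Delta_k(\mathsf G,W)^{1/(8n+18)}\,|V(\mathsf G)|^2$ entries.
\end{corollary}

The proof has two parts. In the first, we map the vertices of a competitor $U$ to the sphere and measure the defect of this map by a number $\eps$. Rotational symmetry and the jumps of $w$ imply that a large class of nonpolynomial functionals differ at $U$ and $W$ by only $O(\eps^2)$. These estimates lose derivatives, and we must bound the loss in advance. This is possible because polynomials in the distance between neighbourhoods can reproduce the singularity of the Riesz kernel $|x-y|^j$, whose eigenvalues decay at a fixed polynomial rate. In the second part, we approximate the functionals by linear combinations of graph densities, which improves $O(\eps^2)$ to $o(\eps^2)$. Applying this to suitable squares gives $\eps=o(\eps)$. The argument is by contradiction and gives no explicit value of $k$.

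Several tools have earlier counterparts. Operator powers and pointwise powers of the codegree are also used together in \cite{SYZ26}. Inner products are recovered from the first harmonic eigenspace in \cite{ADC19}. Measuring equidistribution by sums of distances is classical~\cite{Stolarsky73}, and a positive definite kernel fixes the distribution of a coordinate in \cite{Zhang26}.

Section~\ref{sec:prelim} contains the notation and two lemmas about $W$ itself. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:graphs}.

\section{Zonal functions and polynomial kernels}\label{sec:prelim}

Fix a spherical graphon $W$. If $w$ is constant, then $W$ is forced by $K_2$ and $C_4$, and the two quantitative statements follow from the edge density. We therefore assume that $w$ is nonconstant.

We first identify points with equal neighbourhoods. If $n=1$ and $w(\cos\theta)$ has least period $2\pi/r$, we apply the measure-preserving map $\theta\mapsto r\theta$, and so assume that $r=1$. If $w$ is even, put $\kappa:=2$, $S:=\Sph^n/\{\pm1\}$, and $I:=[0,1]$. Otherwise put $\kappa:=1$, $S:=\Sph^n$, and $I:=[-1,1]$. Let $\sigma$ be the uniform probability measure on $S$ and let
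\[
 \tau(x,y):=(x\cdot y)^\kappa\in I.
\]
A \emph{zonal function} is a bounded measurable function $a$ on $I$, identified with $a(\tau(x,y))$ on $S^2$. From now on we regard $w$ as a zonal function. Its jumps form a finite set $\Sigma_0$ in the interior of $I$. Put $\beta(\tau):=\pm\prod_{\tau_*\in\Sigma_0}(\tau-\tau_*)$, with the sign chosen so that $w$ is the indicator of $\{\beta\ge0\}$.

For bounded kernels $A,B$ on a probability space, not necessarily symmetric, $AB$ is the pointwise product, $\ip AB:=\iint AB$, and $T_A$ is the integral operator with kernel $A$. The kernel of $T_AT_B$ is $A\circ B$. The symbol $\circ$ always has this meaning; substitution into a function is written with parentheses. We write $\|\cdot\|_p$ for $L^p$ norms and $|\cdot|_m$ for a rotation-invariant $C^m$ norm on $S$. For zonal $a$, set $|a|_m:=|a(\tau(\cdot,y))|_m$. This does not depend on $y$, and it is equivalent to the $C^m$ norm of $a$ on $S^2$. A function is \emph{$m$-flat} at a point if all its derivatives of order less than $m$ vanish there.

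Let $\cY_\ell$ be a real orthonormal basis of the spherical harmonics of degree $\kappa\ell$. We use standard facts about these functions~\cite{DX13}. The kernel $q_\ell:=\sum_{Y\in\cY_\ell}Y(x)Y(y)$ is a polynomial of degree $\ell$ in $\tau$, bounded in absolute value by $q_\ell(1)=|\cY_\ell|\lesssim(1+\ell)^{n-1}$. For zonal $a$ and $Y\in\cY_\ell$, we have $T_aY=\wh a(\ell)Y$, where $\wh a(\ell):=\ip a{q_\ell}/q_\ell(1)$. Moreover,
\begin{equation}\label{eq:harm}
 |Y|_m+|q_\ell|_m\lesssim(1+\ell)^{m+n},\qquad
 |\ip vY|\lesssim\frac{|v|_m}{(1+\ell)^m},\qquad
 |\wh a(\ell)|\lesssim\frac{|a|_m}{(1+\ell)^m}.
\end{equation}
Markov's inequality gives $\|q_\ell\|_{C^m(I)}\lesssim(1+\ell)^{2m+n-1}$. Expanding $a$ in the $q_\ell$, and viewing $a\circ a'$ as an average of rotated copies of $a'$, we obtain
\begin{equation}\label{eq:norms}
 |a|_m\lesssim\|a\|_{C^m(I)}\lesssim|a|_{2m+n+1},
 \qquad
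 |a\circ a'|_m\le\|a\|_\infty|a'|_m.
\end{equation}

A \emph{polynomial kernel} is an expression built from $1$ and a graphon $U$ by linear combinations, pointwise products, and $\circ$. Evaluating a polynomial kernel $A$ at $U=W$ gives a zonal function $\ol A$, its \emph{model}. When $U$ is $\{0,1\}$-valued, parallel edges can be suppressed. The integral of any product of polynomial kernels, evaluated at pairs of distinct variables, is then a fixed linear combination of simple graph densities. The main example is
\[
 D:=U\circ(1-U)+(1-U)\circ U,\qquad d:=\ol D.
\]
For $\{0,1\}$-valued $U$, we have $D(x,y)=\|U(x,\cdot)-U(y,\cdot)\|_1$.

\begin{lemma}[Neighbourhood distance]\label{lem:d}
There is a finite set $\Sigma\subseteq I$, containing $\Sigma_0$ and the endpoints of $I$, with the following properties. Put $\omega(\tau):=\dist(\tau,\Sigma)$. For $\tau_*\in\Sigma$, call $d(\tau_*)$ a \emph{singular value} and $(d(\tau_*),\tau_*)$ a \emph{singular point}.
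\begin{enumerate}
\item The function $d$ is continuous, positive on $I\setminus\{1\}$, and analytic off $\Sigma$. On each side of $\tau_*\in\Sigma$ it is a convergent power series in $|\tau-\tau_*|^{1/4}$. Near $1$ it is a power series in $(1-\tau)^{1/2}$ with zero constant term and positive linear coefficient.
\item There are a smooth vector-valued function $\Psi(u,\tau)$ on $\R^2$ and an integer $N_0\ge1$ such that
\[
 \Psi(d(\tau),\tau)=0,\qquad|\partial_u\Psi(d(\tau),\tau)|\gtrsim\omega(\tau)^{N_0}\qquad(\tau\in I),
\]
and $|\Psi(u,\tau)|\gtrsim|u^2-d(\tau)^2|$ for $(u,\tau)\in[0,1]\times I$ near $(0,1)$.
\item If $R(u,\tau)$ is of class $C^{6m}$ and is $6m$-flat at the singular points, then $R(d(\tau),\tau)$ is $m$-flat on $\Sigma$ and has $C^m(I)$ norm $O(\|R\|_{C^{6m}})$. The same holds locally at each singular point.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\cdot y=\cos\theta$ with $0<\theta<\pi$, and let $c,c'\in(-1,1)$. Apart from finitely many $\theta$,
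\begin{equation}\label{eq:caps}
 \frac{d}{d\theta}\Pr_{z\in\Sph^n}(x\cdot z\ge c,\ y\cdot z\ge c')
 =-\frac1{2\pi}\Bigl(1-\frac{c^2+c'^2-2cc'\cos\theta}{\sin^2\theta}\Bigr)_+^{(n-1)/2},
\end{equation}
where $u_+^0$ means the indicator of $u>0$. To see this, project $z$ to the plane of $x$ and $y$ and condition on the length of the projection. The two inequalities cut out two arcs of a circle. Their angular overlap has derivative $-1$ if the two boundary lines meet inside the circle, and $0$ otherwise. The fraction in \eqref{eq:caps} is the squared norm of the meeting point, and the projection is longer than $\varrho$ with probability $(1-\varrho^2)_+^{(n-1)/2}$.

As a function of $x\cdot y$, the graphon $W$ is a constant plus a signed sum of indicators of intervals $[c,1]$. Since $d=2\wh w(0)-2\,w\circ w$, the derivative of $d$ in $\theta$ is a linear combination of the functions \eqref{eq:caps}. These are analytic outside a finite set and have one-sided expansions in powers of $|\theta-\theta_*|^{1/2}$. For small $\theta$, only the terms with $c=c'$ survive, and their contributions are analytic and positive. Changing variables from $\theta$ to $\tau$ gives the expansions in (a).

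Suppose that $n\ge2$ and $d$ vanishes at an angle $\theta\in(0,\pi)$. Any two points are joined by a chain with steps of angle $\theta$, so all neighbourhoods coincide and $w$ is constant. Vanishing at $\theta=\pi$ means that $w$ is even, and then $\tau=1$. For $n=1$, positivity follows from the choice of the period. This proves (a).

A convergent Puiseux series at $\tau_*$ is a root of an irreducible monic polynomial in $u$ with coefficients analytic at $\tau_*$. Multiply the distinct polynomials that arise from the sides of $\tau_*$. The product vanishes on the graph of $d$, and its discriminant is a nonzero analytic function. Its $u$-derivative at every root is therefore at least a power of $|\tau-\tau_*|$ in absolute value. Away from $\Sigma$, use $u-d(\tau)$. Multiply these local functions by cutoffs in $\tau$ and take them as the coordinates of $\Psi$. At $\tau_*=1$ the polynomial is $(u-d)(u-d^*)$, where $d^*$ arises by changing the sign of $(1-\tau)^{1/2}$. Since $-d^*\gtrsim d$, part (b) follows.

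Finally, (a) shows that $(d(\tau),\tau)$ is within $O(\omega^{1/4})$ of a singular point and that $|d^{(i)}|\lesssim\omega^{-i}$. For $i\le m$, the $i$th derivative of $R(d(\tau),\tau)$ is thus $O(\|R\|_{C^{6m}}\omega^{(6m-i)/4-i})$. The exponent is positive, which proves (c).
\end{proof}

For odd $j$, let $\Lambda_j:=|x-y|^j$ if $\kappa=1$, and $\Lambda_j:=|x-y|^j+|x+y|^j$ if $\kappa=2$.

\begin{lemma}[Riesz kernels]\label{lem:riesz}
Let $j\ge3$ be odd and let $Z>n+j$ be an integer.
\begin{enumerate}
\item There is a polynomial $p$, which is $j$-flat at $0$ and $7Z$-flat at the other singular values, such that $a:=p(d)$ satisfies
\[
 |a-\Lambda_j|_Z<\infty,\qquad|\wh a(\ell)|\asymp(1+\ell)^{-n-j}\quad(\ell\ge0).
\]
Moreover, $\wh a(\ell)$ has constant sign for large $\ell$, and $\wh a(\ell)\ne\wh a(1)$ for $\ell\ne1$.
\item The zonal function $w\circ\Lambda_j\circ\Lambda_j$ is smooth on $S^2$ off the set $\{\tau\in\Sigma_0\}$. It is smooth in $\tau$ up to each point of $\Sigma_0$ from either side.
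\end{enumerate}
\end{lemma}

\begin{proof}
By the Funk--Hecke and Rodrigues formulas, the eigenvalue of $|x-y|^j$ on harmonics of degree $m$ is a nonzero constant times
\begin{equation}\label{eq:riesz}
 \frac{\Gamma(m-j/2)}{\Gamma(m+n+j/2)}=\prod_{i=0}^{n+j-1}\frac1{m-j/2+i}.
\end{equation}
For $\kappa=2$, only even $m$ occur and the eigenvalues are doubled.

Near the diagonal, the Euclidean distance between nearest representatives of $x$ and $y$ equals $\gamma(d)$, where $\gamma$ is analytic and $\gamma(0)=0$. By Hermite interpolation, choose $p$ so that $p-\gamma^j$ is $7Z$-flat at $0$ and $p$ is $7Z$-flat at the other singular values. Lemma~\ref{lem:d}(c) gives $|a-\Lambda_j|_Z<\infty$. By \eqref{eq:harm} and \eqref{eq:riesz}, the assertions about $\wh a(\ell)$ hold for all large $\ell$.

To repair the remaining eigenvalues, let $p_0:=\prod(u-u_*)^{8Z}$, the product being over all singular values. Adding $p_0g$ to $p$ changes $\wh a(\ell)$, and also $\wh a(\ell)-\wh a(1)$ for $\ell\ne1$, by a linear functional of $g$. Each such functional is nonzero on a nonnegative bump $g$ supported in a short interval $(0,u_0)$. Indeed, $q_\ell$ and $q_\ell/q_\ell(1)-q_1/q_1(1)$ have constant sign just below $\tau=1$. By Weierstrass approximation, each functional is nonzero on some polynomial. Choose a polynomial $g$ on which the finitely many relevant functionals are all nonzero. Then $p+c\,p_0g$ satisfies (a) for all but countably many $c$.

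The square of \eqref{eq:riesz} is invariant under $m\mapsto1-n-m$, so its reciprocal is a polynomial in $m(m+n-1)$. Hence a nonzero polynomial in the Laplacian maps $w\circ\Lambda_j\circ\Lambda_j$ to $w$. Elliptic regularity gives smoothness off the jumps. Near a jump, the equation is a regular linear differential equation in $\tau$ with piecewise constant right-hand side. This proves (b).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We fix all exponents at the outset, so that none of them depends on a later choice of polynomial:
\begin{gather*}
 b:=4n+8,\qquad J:=2b+1,\qquad N:=2N_0(b+1),\qquad j:=8N+3,\\
 M_1:=b+5n+2j+1,\qquad M_2:=2M_1+n+2,\qquad M_3:=12M_2+n,\\
 s:=2M_3+n+1,\qquad Z:=7s.
\end{gather*}
Take $p$ from Lemma~\ref{lem:riesz} for these $j$ and $Z$, and define the polynomial kernels
\[
 L:=p(D),\qquad K:=U\circ L\circ L.
\]
Write $\lambda:=\ol L$. Since $j\ge6J$, Lemma~\ref{lem:d}(c) and \eqref{eq:norms} show that $|\lambda|_J$ and $|\ol K|_J$ are finite.

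Let $U$ be a $\{0,1\}$-valued graphon on $(X,\mu)$, where atoms are allowed, and let $\phi\colon X\to S$ be measurable. For a function $v$ on $S$ and a zonal function $a$, put $v^\phi(x):=v(\phi(x))$ and $a^\phi(x,y):=a(\tau(\phi(x),\phi(y)))$. The \emph{deviation} of a kernel $A$ with model $\ol A$ is
\[
 \wt A:=A-\ol A^{\,\phi}.
\]
In particular, $\wt U=U-w^\phi$ and $\wt D=D-d^\phi$. Let $\nu:=\phi_*\mu$ and $\rho:=\nu-\sigma$, write $\rho(v):=\int v\,d\rho$, and put
\[
 \|\rho\|_*:=\sup_{|v|_b\le1}|\rho(v)|,\qquad z_\ell:=\ip U{q_\ell^\phi}-\ip w{q_\ell}.
\]
We measure the defect of $\phi$ by
\begin{equation}\label{eq:eps}
 \eps_0:=\|\rho\|_*+\sum_{\ell\le J|\Sigma_0|}|z_\ell|^{1/2},
 \qquad
 \eps:=\eps_0+\|\Psi(D,\tau^\phi)\|_2+\|\wt K\|_2.
\end{equation}
These quantities are bounded uniformly in $U$ and $\phi$. Most of this section is devoted to the following statement.

\begin{proposition}\label{prop:key}
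There is $k$ such that, for every $\eta>0$ and every $\{0,1\}$-valued graphon $U$ with $\Delta_k(U,W)\le\eta$, some map $\phi$ satisfies $\eps^2\le k\eta$.
\end{proposition}

Suppose that it fails. For each $k$ there are then $U_k$ and $\eta_k>0$ such that $\Delta_k(U_k,W)\le\eta_k$ and every map has $\eps^2>k\eta_k$. Take arbitrary maps $\phi_k$; they will be specified before Lemma~\ref{lem:coordinates}. We suppress the index $k$. All estimates below hold for large $k$, with constants independent of $k$, $\ell$, and the test functions, and $o(\cdot)$ refers to $k\to\infty$. We have $\eps>0$ and
\begin{equation}\label{eq:dens}
 t(F,U)=t(F,W)+o(\eps^2)\qquad\text{for every fixed graph }F.
\end{equation}
Our aim is to show that each of the three summands of $\eps$ is $o(\eps)$. We begin with estimates of order $\eps$ and $\eps^2$.

\begin{lemma}[Zonal averages]\label{lem:averages}
For every zonal function $\psi$,
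\begin{align}
 |\ip{\psi^\phi}1-\ip\psi1|&\lesssim\eps_0^2|\psi|_{2b},\label{eq:av1}\\
 \|\wt U(\beta^J)^\phi\|_1&\lesssim\eps_0^2,\label{eq:av2}\\
 |\ip U{\psi^\phi}-\ip w\psi|&\lesssim\eps_0^2|\psi|_J.\label{eq:av3}
\end{align}
\end{lemma}

\begin{proof}
The function $T_\psi1$ is constant and $\rho(1)=0$. Hence the difference in \eqref{eq:av1} equals $\iint\psi\,d\rho\,d\rho$, which gives the bound.

Since $J$ is odd and $w$ is the indicator of $\{\beta\ge0\}$,
\[
 \|\wt U(\beta^J)^\phi\|_1=\ip{(w\beta^J)^\phi}1-\ip U{(\beta^J)^\phi}.
\]
Both terms on the right equal $\ip w{\beta^J}+O(\eps_0^2)$. For the first, use \eqref{eq:av1} and $w\beta^J\in C^{2b}(I)$. For the second, expand $\beta^J$ in the $q_\ell$ with $\ell\le J|\Sigma_0|$.

For \eqref{eq:av3}, write $\psi=P+r$, where $P$ is a polynomial of degree less than $J|\Sigma_0|$ and $r$ is $J$-flat on $\Sigma_0$. The coefficients of $P$ are $O(|\psi|_J)$, so its contribution is controlled by the $z_\ell$. Also $|r|\lesssim|\psi|_J|\beta|^J$ and $|wr|_{2b}\lesssim|\psi|_J$. Apply \eqref{eq:av1} and \eqref{eq:av2} to $\ip U{r^\phi}=\ip{(wr)^\phi}1+\ip{\wt U}{r^\phi}$.
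\end{proof}

The equation $\Psi=0$ may have branches other than the graph of $d$. The next lemma shows that $(D,\tau^\phi)$ rarely lies near them.

\begin{lemma}[Weighted distance estimate]\label{lem:gamma}
Put $\Omega:=(\omega^\phi+|\wt D|)^N|\wt D|$. Then
\[
 \|\Omega\|_2\lesssim\eps,\qquad
 \|\Omega\|_1\lesssim\|\Psi(D,\tau^\phi)\|_2+\eps_0^2,\qquad
 \|\wt U\|_1\lesssim\eps_0^{1/(b+1)}.
\]
\end{lemma}

\begin{proof}
Define $e\ge0$ by $e(x)^2:=\eps_0^2+\int|\wt U(\beta^J)^\phi|(x,z)\,d\mu(z)$. This function is bounded, and $\|e\|_2\lesssim\eps_0$ by \eqref{eq:av2}.

Let $\zeta\in S$ and $0<h\le1$. The indicator of $\{|\beta(\tau(\zeta,\cdot))|\le h\}$ has a smooth majorant with integral $O(h)$ and $C^b$ norm $O(h^{-b})$. This set therefore has $\nu$-measure $O(h+h^{-b}\eps_0)$, and
\[
 \int|\wt U(x,z)|\,d\mu(z)\lesssim h+h^{-b}e(x)+h^{-J}e(x)^2.
\]
Optimizing in $h$ bounds the left-hand side by $O(e(x)^{1/(b+1)})$, which gives the estimate for $\|\wt U\|_1$. Smooth majorants and minorants likewise show that $\nu$ and $\sigma$ differ by $O(\eps_0^{1/(b+1)})$ on the symmetric difference of any two neighbourhoods of $W$. Consequently,
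\begin{equation}\label{eq:holder}
 |\wt D(x,y)|\lesssim(e(x)+e(y))^{1/(b+1)}.
\end{equation}

By Lemma~\ref{lem:d}(b), we have $|\Psi(D,\tau^\phi)|\ge c(\omega^\phi)^{N_0}|\wt D|-C\wt D^2$ with constants $c,C>0$. Where $|\wt D|\le\frac c{2C}(\omega^\phi)^{N_0}$, this gives $\Omega\lesssim|\Psi(D,\tau^\phi)|$. Elsewhere $\Omega\lesssim|\wt D|^{N/N_0}=|\wt D|^{2(b+1)}$. By \eqref{eq:holder},
\[
 \Omega(x,y)\lesssim|\Psi(D,\tau^\phi)|(x,y)+e(x)^2+e(y)^2,
\]
and both bounds on $\Omega$ follow.
\end{proof}

The segment from $(d^\phi,\tau^\phi)$ to $(D,\tau^\phi)$ lies within $O((\omega^\phi+|\wt D|)^{1/4})$ of a singular point. Thus, if $R(u,\tau)$ is $(8N+2)$-flat at all singular points, Taylor's formula gives
\begin{equation}\label{eq:taylor}
 \begin{aligned}
 R(D,\tau^\phi)&=R(d,\tau)^\phi+O(\Omega),\\
 R(D,\tau^\phi)&=R(d,\tau)^\phi+\partial_uR(d,\tau)^\phi\,\wt D+O(\Omega^2),
 \end{aligned}
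\end{equation}
with constants $O(\|R\|_{C^{8N+2}})$. In particular, $\|\wt L\|_2\lesssim\eps$.

For a zonal function $\psi$, we call $\psi^\phi$ and $U\psi^\phi$ the \emph{test kernels} of $\psi$. Their models are $\psi$ and $w\psi$, respectively.

\begin{lemma}[Action on smooth functions]\label{lem:action}
There is a function $E$ on $X$ with $\|E\|_2\lesssim\eps$ such that, for each test kernel $A$ of each $\psi$ and each function $v$ on $S$,
\[
 |T_Av^\phi-(T_{\ol A}v)^\phi|\lesssim E\,|\psi|_{M_1-n}|v|_{M_1-n}\qquad\text{pointwise on }X.
\]
\end{lemma}

\begin{proof}
The definition of $\|\rho\|_*$ gives
\begin{equation}\label{eq:pull}
 \|T_{\psi^\phi}v^\phi-(T_\psi v)^\phi\|_\infty\lesssim\eps|\psi|_b|v|_b,
\end{equation}
which handles $A=\psi^\phi$. Let $Y\in\cY_\ell$. Since $\|\wt L\|_2+\|\wt K\|_2\lesssim\eps$, estimate \eqref{eq:pull} yields
\begin{equation}\label{eq:LY}
 \|T_LY^\phi-\wh\lambda(\ell)Y^\phi\|_2+\|T_KY^\phi-\wh w(\ell)\wh\lambda(\ell)^2Y^\phi\|_2\lesssim\eps(1+\ell)^{b+n}.
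\end{equation}
We have $T_K=T_UT_L^2$ and $|\wh\lambda(\ell)|\gtrsim(1+\ell)^{-n-j}$. Hence $e_Y:=T_UY^\phi-\wh w(\ell)Y^\phi$ satisfies $\|e_Y\|_2\lesssim\eps(1+\ell)^{b+3n+2j}$. The function
\[
 E:=\eps+\sum_{\ell\ge0}\sum_{Y\in\cY_\ell}(1+\ell)^{n-M_1}|e_Y|
\]
therefore has $\|E\|_2\lesssim\eps$. Expanding $v$ in harmonics proves the assertion for $A=U$. To obtain it for $A=U\psi^\phi$ at a point $x$, apply this case to the function $\psi(\tau(\phi(x),\cdot))\,v$.
\end{proof}

Call a symmetric kernel $A$ with zonal model $a$ \emph{$M$-tame with constant $c$} if $\|A\|_\infty+\|a\|_\infty\lesssim c$ and, for all $\ell$ and $Y\in\cY_\ell$,
\[
 \|T_AY^\phi-\wh a(\ell)Y^\phi\|_2\lesssim c\,\eps(1+\ell)^M,\qquad
 |\ip A{q_\ell^\phi}-\ip a{q_\ell}|\lesssim c\,\eps^2(1+\ell)^M.
\]
By Lemmas~\ref{lem:averages} and~\ref{lem:action}, the test kernels of $\psi$ are $M_1$-tame with constant $|\psi|_{M_1}$. In particular, $U$ and $1-U$ are $M_1$-tame with constant $1$.

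\begin{lemma}[Products of tame kernels]\label{lem:tame}
Let $r\le3$, and let $A_i$ be $M$-tame with model $a_i$ and constant $c_i$ for $1\le i\le r$. Then, for every zonal $\psi$,
\[
 |\ip{A_1\circ\dots\circ A_r}{\psi^\phi}-\ip{a_1\circ\dots\circ a_r}\psi|\lesssim c_1\cdots c_r\,\eps^2|\psi|_{2M+n+1}.
\]
\end{lemma}

\begin{proof}
First let $\psi=q_\ell$. Write $T_{A_i}=\wh a_i(\ell)\Id+B_i$ and expand
\[
 \ip{A_1\circ\dots\circ A_r}{q_\ell^\phi}=\sum_{Y\in\cY_\ell}\ip{T_{A_1}\cdots T_{A_r}Y^\phi}{Y^\phi}.
\]
We have $\sum_Y\|Y^\phi\|_2^2=q_\ell(1)$. The term containing no $B_i$ is therefore $\ip{a_1\circ\dots\circ a_r}{q_\ell}$, and
$\sum_Y\ip{B_iY^\phi}{Y^\phi}=\ip{A_i}{q_\ell^\phi}-\ip{a_i}{q_\ell}$.
In a term containing at least two of the self-adjoint operators $B_i$, move the leftmost one to the other side of the inner product and apply Cauchy--Schwarz. The total error is $O(c_1\cdots c_r\eps^2(1+\ell)^{2M+n-1})$. For general $\psi=\sum_\ell\wh\psi(\ell)q_\ell$, sum these errors using \eqref{eq:harm}.
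\end{proof}

\begin{lemma}[Second-order cancellation]\label{lem:second}
Let $\chi\in C^{M_2}(I)$ be $M_2$-flat on $\Sigma$, and let $\psi$ be zonal. Then
\begin{align}
 |\ip{\wt D}{\chi^\phi}|+|\ip{\wt D}{U\chi^\phi}|&\lesssim\eps^2\|\chi\|_{C^{M_2}(I)},\label{eq:secD}\\
 |\ip{\wt K}{\psi^\phi}|&\lesssim\eps^2|\psi|_s.\label{eq:secK}
\end{align}
\end{lemma}

\begin{proof}
Normalize $\chi$ to have norm $1$. Lemma~\ref{lem:tame}, applied to $U$ and $1-U$, gives $\ip D{\chi^\phi}=\ip d\chi+O(\eps^2)$. Since $|d^{(i)}|\lesssim\omega^{-i}$ and $\chi$ is flat, the product $d\chi$ is bounded in $C^{2b}(I)$. By \eqref{eq:av1}, also $\ip{d^\phi}{\chi^\phi}=\ip d\chi+O(\eps^2)$. This bounds the first term of \eqref{eq:secD}. The argument works with $M_2-1$ in place of $M_2$, so it also applies to $w\chi$. As $U\chi^\phi-(w\chi)^\phi=\wt U\chi^\phi$ has $L^1$ norm $O(\eps^2)$ by \eqref{eq:av2}, the second term is bounded as well.

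We next show that $L$ is $M_3$-tame. The first condition is in \eqref{eq:LY}. For the second, put $c_\ell:=(1+\ell)^{M_3}$, so that $\|q_\ell\|_{C^{6M_2}(I)}\lesssim c_\ell$. By \eqref{eq:av1} and \eqref{eq:taylor},
\[
 \ip L{q_\ell^\phi}-\ip\lambda{q_\ell}=\ip{\wt D}{(p'(d)q_\ell)^\phi}+O(c_\ell\eps^2).
\]
The weight $p'(d)q_\ell$ is not flat enough at $\tau=1$ for \eqref{eq:secD}, so we correct it by a polynomial in $d$. By Lemma~\ref{lem:d}(a), near $\tau=1$ we have $\tau=g(d(\tau))$ with $g$ analytic at $0$. Choose a polynomial $R$ such that $R(0)=0$, the function $R'-p'\,q_\ell(g)$ is $6M_2$-flat at $0$, and $R$ is $(6M_2+1)$-flat at the other singular values. By Hermite interpolation, we can take its degree bounded independently of $\ell$ and its coefficients $O(c_\ell)$. Note that $R$ is $j$-flat at every singular value.

By Lemma~\ref{lem:d}(c), the function $p'(d)q_\ell-R'(d)$ is $M_2$-flat on $\Sigma$ and has $C^{M_2}(I)$ norm $O(c_\ell)$. Thus \eqref{eq:secD} and \eqref{eq:taylor} give
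\[
 \ip{\wt D}{(p'(d)q_\ell)^\phi}
 =\ip{\wt D}{R'(d)^\phi}+O(c_\ell\eps^2)
 =\ip{R(D)}1-\ip{R(d)^\phi}1+O(c_\ell\eps^2).
\]
Both integrals on the right equal $\ip{R(d)}1+O(c_\ell\eps^2)$. For the first, use \eqref{eq:dens} and the bound on the degree of $R$. For the second, use \eqref{eq:av1} and Lemma~\ref{lem:d}(c), noting that $j\ge12b$. Hence $L$ is $M_3$-tame.

Lemma~\ref{lem:tame} now gives $\ip K{\psi^\phi}=\ip{\ol K}\psi+O(\eps^2|\psi|_s)$. Together with \eqref{eq:av1} for $\ol K\psi$, this proves \eqref{eq:secK}.
\end{proof}

We organize these estimates in a seminorm. For a sequence of kernels $A=(A_k)$ with a fixed zonal model $\ol A$, put
\[
 [A]:=|\ol A|_s+\limsup_{k\to\infty}\Bigl(\|A\|_\infty+\frac{\|\wt A\|_2}\eps+\sup_{|\psi|_s\le1}\frac{|\ip{\wt A}{\psi^\phi}|+|\ip{\wt A}{U\psi^\phi}|}{\eps^2}\Bigr).
\]
Let $\cB$ be the vector space of those $A$ with $[A]<\infty$. Operations on kernels are applied to their models as well. By Lemma~\ref{lem:averages},
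\begin{equation}\label{eq:integrals}
 \limsup_{k\to\infty}\eps^{-2}\bigl(|\ip A1-\ip{\ol A}1|+|\ip AU-\ip{\ol A}w|\bigr)\lesssim[A].
\end{equation}
When kernels are substituted into a function, its $C^m$ norm is taken over a fixed compact box that contains the ranges of the kernels and of their models.

\begin{lemma}[Kernel calculus]\label{lem:calculus}
For $A,B\in\cB$ and $\Theta\in C^{s+1}$,
\[
 [AB]+[A\circ B]\lesssim[A][B],\qquad[\Theta(A)]\lesssim_A\|\Theta\|_{C^{s+1}}.
\]
\end{lemma}

\begin{proof}
Write $a:=\ol A$ and $a':=\ol B$. The deviation of $AB$ is $a'^\phi\wt A+a^\phi\wt B+\wt A\wt B$, and that of $\Theta(A)$ is $\Theta'(a)^\phi\wt A+O(\|\Theta\|_{C^2}\wt A^2)$. In each case the zonal factors can be absorbed into $\psi$, and the quadratic term has $L^1$ norm $O(\eps^2)$ and $L^2$ norm $O(\eps)$. This gives the bounds for $AB$ and $\Theta(A)$.

For $A\circ B$, assume that $[A],[B]\le1$. The model is bounded by \eqref{eq:norms}, and the deviation is
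\[
 \bigl(a^\phi\circ a'^\phi-(a\circ a')^\phi\bigr)+\wt A\circ a'^\phi+a^\phi\circ\wt B+\wt A\circ\wt B.
\]
All four terms have $L^2$ norm $O(\eps)$, the first by \eqref{eq:pull}. The last even has norm $O(\eps^2)$. Let $C$ be a test kernel of some $\psi$ with $|\psi|_s\le1$. The numbers $\ip{a^\phi\circ a'^\phi}C=\ip{C\circ a'^\phi}{a^\phi}$ and $\ip{(a\circ a')^\phi}C$ both equal $\ip{a\circ a'}{\ol C}+O(\eps^2)$, by Lemmas~\ref{lem:tame} and~\ref{lem:averages}, respectively. Lemma~\ref{lem:action} gives $\|C\circ a'^\phi-(\ol C\circ a')^\phi\|_2\lesssim\eps$, and $|\ol C\circ a'|_s\lesssim1$ by \eqref{eq:norms}. Hence
\[
 \ip{\wt A\circ a'^\phi}C=\ip{\wt A}{C\circ a'^\phi}=\ip{\wt A}{(\ol C\circ a')^\phi}+O(\eps^2)=O(\eps^2).
\]
The third term is symmetric to the second.
\end{proof}

\begin{lemma}[Recovering inner products]\label{lem:G}
There is a symmetric $G\in\cB$ with model $\tau$, and a $C^Z$ diffeomorphism $\alpha$ of $\R$, such that $\alpha(G)$ is a polynomial kernel. Neither $\alpha$ nor $G$ depends on the maps $\phi$.
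\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:riesz} with an odd $j'\ge Z$ in place of $j$ and with $n+j'+1$ in place of $Z$. We obtain a polynomial $p_*$ that is $Z$-flat at all singular values. Put $H:=p_*(D)$ and $a:=p_*(d)$. By Lemma~\ref{lem:d}(c), both $a$ and $p_*'(d)$ lie in $C^s(I)$ and are $s$-flat on $\Sigma$. By \eqref{eq:taylor}, we have $|\wt H|\lesssim\Omega$ and $\wt H=p_*'(d)^\phi\wt D+O(\Omega^2)$. Since $\|\psi\|_{C^{M_2}(I)}\lesssim|\psi|_s$, estimate \eqref{eq:secD} with $\chi=p_*'(d)\psi$ shows that $H\in\cB$.

The eigenvalue $\wh a(1)$ is nonzero and separated from the others. Choose a polynomial $P$ with $P(0)=0$, $P(\wh a(1))=1$, and $|P(\wh a(\ell))|\le1/2$ for $\ell\ne1$. The kernel $H_r$ of $P(T_H)^r$ is a symmetric polynomial kernel, and it lies in $\cB$ by Lemma~\ref{lem:calculus}. Its model is $\sum_\ell P(\wh a(\ell))^rq_\ell$. As $|P(\wh a(\ell))|\lesssim(1+\ell)^{-1}$, this tends to $q_1$ in $C^Z(I)$ when $r\to\infty$. The function $q_1$ is affine and strictly increasing, so for a large fixed $r$ the model extends to a $C^Z$ diffeomorphism $\alpha$ of $\R$. Put $G:=\alpha^{-1}(H_r)$ and use Lemma~\ref{lem:calculus} again.
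\end{proof}

Call a function \emph{admissible} if it is a polynomial in $\alpha$. For admissible $g$, the kernel $g(G)$ is a polynomial kernel with model $g$. Admissible functions are dense in $C^m$ on compact intervals for every $m\le Z$, and their derivatives up to order $Z$ can be prescribed at finitely many points.

We now specify the maps. Since $G$ does not depend on them, we can choose $\phi=\phi_k$ so that
\begin{equation}\label{eq:gauge}
 \|G-\tau^\phi\|_2\le\inf_{\phi'}\|G-\tau^{\phi'}\|_2+\eta_k^{1/2}.
\end{equation}
The remaining lemmas improve $O(\eps)$ to $o(\eps)$.

\begin{lemma}[Coordinates]\label{lem:coordinates}
We have $\|\wt G\|_2=o(\eps)$.
\end{lemma}

\begin{proof}
We first show that, for every fixed $m$ and every smooth function $\Theta$,
\begin{equation}\label{eq:multi}
 \int\Theta\bigl((G(x_i,x_{i'}))_{i<i'}\bigr)\,d\mu^m
 =\int\Theta\bigl((\tau(\zeta_i,\zeta_{i'}))_{i<i'}\bigr)\,d\sigma^m+o(\eps^2).
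\end{equation}
This holds by \eqref{eq:dens} if $\Theta$ is a sum of products of admissible functions of its coordinates. Such functions are dense in $C^{s+1}$. It therefore suffices to prove \eqref{eq:multi} with error $O(\eps^2\|\Theta\|_{C^{s+1}})$ for all $\Theta\in C^{s+1}$.

Let $\|\Theta\|_{C^{s+1}}\le1$ and expand to first order in the deviations $\wt G(x_i,x_{i'})$. The remainder contributes $O(\eps^2)$. In a linear term, integrate out the other $m-2$ variables. Replacing $\nu$ by $\sigma$ in these variables costs $O(\eps)$ uniformly and leaves $\psi^\phi(x_i,x_{i'})$, where $\psi$ is zonal and $|\psi|_s\lesssim1$. Since $G\in\cB$, the term is $O(\eps^2)$. The constant term is the integral of a rotation-invariant function against $\nu^m$. Substitute $\nu=\sigma+\rho$ in one variable after another, stopping when two factors $\rho$ have appeared. The terms with two such factors are $O(\eps^2)$, and those with one factor $\rho$ and $m-1$ factors $\sigma$ vanish by invariance. This proves \eqref{eq:multi}.

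If $\kappa=1$, let $\cV:=\R^{n+1}$ and $\iota(\zeta):=\zeta$. If $\kappa=2$, let $\cV$ be the Euclidean space of symmetric matrices of order $n+1$ and let $\iota(\zeta):=\zeta\zeta^{\mathsf T}$. In both cases $\iota$ is a smooth embedding with $\iota(\zeta)\cdot\iota(\zeta')=\tau(\zeta,\zeta')$, and the image of every nonempty open set spans $\cV$. Let $r:=\dim\cV$. Choose points $\zeta_1,\dots,\zeta_r$ with all $\tau(\zeta_i,\zeta_{i'})>1/2$, so that the first $n+1$ are linearly independent and the $\iota(\zeta_i)$ form a basis of $\cV$. Put $g_0:=(\tau(\zeta_i,\zeta_{i'}))_{i<i'}$.

For $g$ near $g_0$, we define unit vectors $\zeta_i(g)$ that depend smoothly on $g$. The first $n+1$ come from the Cholesky factorization of the matrix with unit diagonal and entries $g_{ii'}^{1/\kappa}$. Each remaining vector is determined by its inner products $g_{ii'}^{1/\kappa}$ with these, and is then normalized. If $g$ arises from an actual configuration in $S$, then this configuration is congruent to $(\zeta_i(g))_i$. For $\kappa=2$, this uses that the representatives can be chosen within $45^\circ$ of the first one, so that all their inner products are positive. The $\iota(\zeta_i(g))$ form a basis of $\cV$ for $g$ near $g_0$.

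Given $x_1,\dots,x_r\in X$ with $g:=(G(x_i,x_{i'}))_{i<i'}$ near $g_0$, define $\xi\colon X\to\cV$ by
\[
 \xi(x)\cdot\iota(\zeta_i(g))=G(x,x_i)\qquad(1\le i\le r).
\]
Let $\chi\ge0$ be a smooth cutoff supported near $g_0$ with $\chi(g_0)>0$. Let $\varrho$ be a smooth function on $\cV$ that is comparable to $\dist(\cdot,\iota(S))^2$ on bounded sets. The expression
\[
 \chi(g)\Bigl(\varrho(\xi(x))+\bigl(G(x,y)-\xi(x)\cdot\xi(y)\bigr)^2\Bigr)
\]
is a smooth function of the values of $G$ on the pairs from $x_1,\dots,x_r,x,y$, and it vanishes on every actual configuration in $S$. By \eqref{eq:multi}, its integral is $o(\eps^2)$, while the integral of $\chi(g)$ has a positive limit. Hence, for some $x_1,\dots,x_r$ with $\chi(g)>0$, the second factor has integral $o(\eps^2)$ over $x$ and $y$.

Choose $\phi'$ measurably so that $\iota(\phi'(x))$ is a point of $\iota(S)$ nearest to $\xi(x)$. As $\xi$ is uniformly bounded, $\|G-\tau^{\phi'}\|_2=o(\eps)$. The lemma follows from \eqref{eq:gauge} and $\eta_k<\eps^2/k$.
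\end{proof}

\begin{lemma}[The distance equation]\label{lem:psi}
We have $\|\Psi(D,\tau^\phi)\|_2=o(\eps)$.
\end{lemma}

\begin{proof}
Fix $\theta>0$. By Weierstrass approximation followed by a small Hermite correction, there is a polynomial $P$ such that
\[
 R(u,\tau):=P(u,\alpha(\tau))-|\Psi(u,\tau)|^2
\]
is $Z$-flat at the singular points and $\|R\|_{C^Z}\le\theta$. Expand in the second variable, and then apply \eqref{eq:taylor} to $R$ and $\partial_\tau R$. This gives
\[
 R(D,G)=R(d,\tau)^\phi+\partial_uR(d,\tau)^\phi\,\wt D+\partial_\tau R(d,\tau)^\phi\,\wt G+O\bigl(\theta(\Omega^2+\wt G^2)\bigr).
\]
By Lemma~\ref{lem:d}(c), the three zonal functions here are $s$-flat on $\Sigma$ and have $C^s(I)$ norm $O(\theta)$. Using \eqref{eq:av1}, \eqref{eq:secD}, and $G\in\cB$, we obtain
\[
 \ip{R(D,G)}1=\ip{R(d,\tau)}1+O(\theta\eps^2).
\]
On the other hand, $P(D,\alpha(G))$ is a polynomial kernel with model $R(d,\tau)$. Its integral is $\ip{R(d,\tau)}1+o(\eps^2)$ by \eqref{eq:dens}. Subtracting gives $\|\Psi(D,G)\|_2^2=O(\theta\eps^2)+o(\eps^2)$, where the implied constant does not depend on $\theta$. Since $\theta$ is arbitrary, $\|\Psi(D,G)\|_2=o(\eps)$. By Lemma~\ref{lem:coordinates}, we may replace $G$ by $\tau^\phi$.
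\end{proof}

\begin{lemma}[Equidistribution]\label{lem:measure}
We have $\eps_0=o(\eps)$.
\end{lemma}

\begin{proof}
Fix $\ell$ and put $Q:=q_\ell(G)$, so that $\|\wt Q\|_2=o(\eps)$. Approximate $q_\ell$ in $C^{s+1}$ by admissible functions. Lemma~\ref{lem:calculus}, \eqref{eq:integrals}, and \eqref{eq:dens} show that
\begin{equation}\label{eq:Q}
 \ip Q1,\quad\ip QU,\quad\ip QQ,\quad\ip{Q\circ Q}U
 \quad\text{equal their values at }W\text{ up to }o(\eps^2).
\end{equation}
In particular, $z_\ell\to0$, and $\sum_{Y\in\cY_\ell}\rho(Y)^2=\ip{q_\ell^\phi}1\to0$ for $\ell\ge1$. Thus $\nu\to\sigma$ weakly. The unit ball of $C^b(S)$ is precompact in $C(S)$, so $\eps_0\to0$. Consequently, $\eps_0^2=o(\eps)$.

We next bound $\rho$. Take $p_3$ from Lemma~\ref{lem:riesz} with $3$ in place of $j$, and put $a:=p_3(d)$. Then
\[
 |p_3(D)-a^\phi|\lesssim|\Psi(D,\tau^\phi)|+\Omega.
\]
Indeed, if $(D,\tau^\phi)$ is near $(0,1)$, the left-hand side is $O(|D^2-(d^\phi)^2|)$ and Lemma~\ref{lem:d}(b) applies. Near the other singular points it is $O(\Omega)$ by flatness, and away from the singular points $\Omega\gtrsim|\wt D|$. Lemmas~\ref{lem:gamma} and~\ref{lem:psi} therefore give $\|p_3(D)-a^\phi\|_1=o(\eps)$.

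Let $f(\zeta):=\int a(\tau(\zeta,\zeta'))\,d\rho(\zeta')$, so that $f^\phi=T_{a^\phi}1-\wh a(0)$. The quantity $\|T_{p_3(D)}1-\wh a(0)\|_2^2$ is a linear combination of densities that vanishes at $W$, so it is $o(\eps^2)$. Hence $\int|f|\,d\nu=o(\eps)$. As $\int f\,d\sigma=0$,
\[
 \sum_\ell\sum_{Y\in\cY_\ell}\wh a(\ell)\rho(Y)^2=\int f\,d\rho=\int f\,d\nu=o(\eps).
\]
The numbers $\wh a(\ell)$ have size $(1+\ell)^{-n-3}$ and a common sign, apart from finitely many whose contribution is $O(\eps_0^2)$. In terms of Sobolev norms on $S$, it follows that
\[
 \|f\|_{H^{(n+3)/2}}^2\lesssim\|\rho\|_{H^{-(n+3)/2}}^2=o(\eps).
\]
Multiplication by $v$ has norm $O(|v|_{n+3})$ on $H^{(n+3)/2}$. Therefore, uniformly in $\ell$ and $Y\in\cY_\ell$,
\[
 \wh a(\ell)\rho(Y)=\int Yf\,d\sigma=\int Yf\,d\nu-\int Yf\,d\rho=o(\eps)\,|Y|_{n+3}.
\]
Thus $|\rho(Y)|=o(\eps)(1+\ell)^{3n+6}$. Since $b=4n+8$, summing with \eqref{eq:harm} gives $\|\rho\|_*=o(\eps)$.

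It remains to show that $z_\ell=o(\eps^2)$ for fixed $\ell$. Let $\Phi\colon\R^{\cY_\ell}\to L^2(X)$ have columns $Y^\phi$, and put $B:=T_U-\wh w(\ell)\Id$. Then
\[
 T_Q=\Phi\Phi^*+T_{\wt Q},\qquad\Phi^*\Phi=\Id+o(\eps),\qquad B\Phi=O(\eps),\qquad z_\ell=\tr(\Phi^*B\Phi),
\]
where we used the bound on $\rho$ and Lemma~\ref{lem:action}. Hence
\[
 \tr(BT_Q^2)=\tr(\Phi^*B\Phi\,\Phi^*\Phi)+2\tr(T_{\wt Q}B\Phi\Phi^*)+\tr(BT_{\wt Q}^2)=z_\ell+o(\eps^2).
\]
The left-hand side is $\ip{Q\circ Q}U-\wh w(\ell)\ip QQ$, which vanishes at $W$. It is therefore $o(\eps^2)$ by \eqref{eq:Q}.
\end{proof}

\begin{lemma}[The smoothed adjacency kernel]\label{lem:K}
We have $\|\wt K\|_2=o(\eps)$.
\end{lemma}

\begin{proof}
The difference $\ol K-w\circ\Lambda_j\circ\Lambda_j=w\circ(\lambda+\Lambda_j)\circ(\lambda-\Lambda_j)$ has finite norm $|\cdot|_Z$. By Lemma~\ref{lem:riesz}(b), the function $\ol K$ is thus of class $C^Z$ on $S^2$, except that its derivatives may jump at $\Sigma_0$. Choose an admissible $g$ so that $wg$ has the same jumps. Then $f:=\ol K-wg$ satisfies $|f|_Z<\infty$, and so $f\in C^{s+1}(I)$ by \eqref{eq:norms}. Since $|\ol K|_J<\infty$, the function $g$ is $J$-flat on $\Sigma_0$. By \eqref{eq:av2},
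\begin{equation}\label{eq:Ug}
 \|\wt Ug^\phi\|_1\lesssim\eps_0^2,\qquad\|\wt Ug^\phi\|_2\lesssim\eps_0=o(\eps).
\end{equation}
The polynomial kernel $B:=K-Ug(G)$ has model $f$ and deviation
\begin{equation}\label{eq:B}
 \wt B=\wt K-\wt Ug^\phi-U\bigl(g(G)-g^\phi\bigr).
\end{equation}
By \eqref{eq:secK}, \eqref{eq:Ug}, and $g(G)\in\cB$, we have $|\ip{\wt B}{\psi^\phi}|\lesssim\eps^2|\psi|_s$ for all zonal $\psi$.

Extend $f$ to a $C^{s+1}$ function on $\R$. Given $0<\theta\le1$, choose an admissible $f_1$ such that $r:=f-f_1$ has $C^{s+1}$ norm at most $\theta$. Write
\[
 B-f_1(G)=r^\phi+B',\qquad B':=\wt B-\bigl(f_1(G)-f_1^\phi\bigr).
\]
By \eqref{eq:dens}, we have $\|B-f_1(G)\|_2^2=\ip rr+o(\eps^2)$. By \eqref{eq:av1}, we have $\|r^\phi\|_2^2=\ip rr+O(\theta^2\eps^2)$. Lemma~\ref{lem:calculus} bounds $[f_1(G)]$ independently of $\theta$, so $\ip{B'}{r^\phi}=O(\theta\eps^2)$. Expanding the square gives $\|B'\|_2^2=O(\theta\eps^2)+o(\eps^2)$.

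By Lemma~\ref{lem:coordinates}, $\|\wt B-B'\|_2=o(\eps)$. As $\theta$ is arbitrary, $\|\wt B\|_2=o(\eps)$. The assertion now follows from \eqref{eq:B}, \eqref{eq:Ug}, and Lemma~\ref{lem:coordinates}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
For the sequence of counterexamples and the maps \eqref{eq:gauge}, Lemmas~\ref{lem:psi}, \ref{lem:measure}, and~\ref{lem:K} show that all three summands of $\eps$ in \eqref{eq:eps} are $o(\eps)$. This contradicts $\eps>0$.
\end{proof}

To finish, we convert the bound on $\eps$ into a bound on the cut distance and remove the assumption that $U$ is $\{0,1\}$-valued.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:graphs}]
Take $k$ from Proposition~\ref{prop:key}. Let $U$ be $\{0,1\}$-valued and let $\eta>\Delta_k(U,W)$. Choose $\phi$ with $\eps^2\le k\eta$, and put $h:=\eta^{1/(2b+2)}=\eta^{1/(8n+18)}$. We may assume that $h\le1$. Lemmas~\ref{lem:averages} and~\ref{lem:gamma} did not use \eqref{eq:dens}, so they hold for all $U$ and $\phi$. Hence
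\[
 \|U-w^\phi\|_1\lesssim h.
\]
Taking for $X$ the vertex set of $\mathsf G$ with the uniform measure, and lifting the values of $\phi$ to $\Sph^n$, proves Corollary~\ref{cor:graphs}.

A $1$-Lipschitz function on $S$ with mean zero is uniformly within $O(h)$ of a function with $C^b$ norm $O(h^{-b})$. Its integral against $\rho$ is therefore $O(h+h^{-b}\eps)=O(h)$. By Kantorovich duality, there is a coupling $(x,\zeta)$ of $\mu$ and $\sigma$ with $\mathbb E\dist(\phi(x),\zeta)\lesssim h$. Let $(x',\zeta')$ be an independent copy. If $w^\phi(x,x')\ne W(\zeta,\zeta')$, then
\[
 \dist(\tau(\zeta,\zeta'),\Sigma_0)\lesssim\max\{\dist(\phi(x),\zeta),\ \dist(\phi(x'),\zeta')\}.
\]
Given $(x,\zeta)$, the point $\zeta'$ is uniform, and the same holds with the two copies exchanged. This event thus has probability $O(h)$. Therefore $\mathbb E|U(x,x')-W(\zeta,\zeta')|\lesssim h$, which implies $\delta_\square(U,W)\lesssim h$. Let $\eta$ decrease to $\Delta_k(U,W)$. The resulting inequality extends to all graphons, because the $\{0,1\}$-valued ones are dense in the cut distance and the densities are continuous~\cite{Lovasz12}.

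Finally, let $U\in\cW$. For points $x_1,\dots,x_r\in\Sph^n$, the vector $(W(x_i,y))_{i\le r}$ is determined by the position of $y$ relative to $O(r)$ hyperplanes, so it takes $O(r^{n+1})$ values. Fix $r$ so large that this number is less than $2^r$. Then the function
\[
 \Pi_U:=\prod_{A\subseteq\{1,\dots,r\}}\ \prod_{i\in A}U(x_i,y_A)\prod_{i\notin A}\bigl(1-U(x_i,y_A)\bigr)
\]
of the $r+2^r$ variables $x_i,y_A$ vanishes identically for $U=W$. It is a linear combination of labelled densities of simple graphs. By \cite[Lemma~3.4]{LS11}, for every such combination there is a linear combination of unlabelled simple graph densities that vanishes at $U\in\cW$ exactly when the labelled combination vanishes almost everywhere. Hence agreement with $W$ on finitely many graphs forces $\Pi_U=0$ almost everywhere.

If the set $\{U\notin\{0,1\}\}$ had measure $c>0$, then H\"older's inequality would show that all pairs $(x_i,y_A)$ lie in it with probability at least $c^{r2^r}$. On this event $\Pi_U\ne0$. Thus $U$ is $\{0,1\}$-valued almost everywhere. If also $\Delta_k(U,W)=0$, then $\delta_\square(U,W)=0$, and $U$ is weakly isomorphic to $W$.
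\end{proof}

\end{document}
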